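\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two Autler-Townes doublets determine the pump intensity and ellipticity in every $F\to F+1\to$ Rydberg cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed $F\to F+1$ transition is driven by a pump of arbitrary intensity, detuning and ellipticity, and is probed weakly to a Rydberg level. For every $F\ge 1/2$ we prove that the ratio of the two largest Rabi frequencies increases strictly with the ellipticity. The two outermost Autler-Townes doublets, which optical pumping also makes the most populated, therefore fix both the intensity and the magnitude of the ellipticity. For unresolved doublets we derive exact sum rules that give the same information.
\end{abstract}

\maketitle

The splitting discovered by Autler and Townes \cite{autler} converts a field amplitude into a frequency, and it has become the basis of electrometry with Rydberg atoms \cite{sedlacek}. For degenerate levels the conversion depends on the polarization. Teo \textit{et al.} \cite{teo} studied this dependence in the $5S_{1/2}-5P_{3/2}-44D$ cascade of $^{85}$Rb for a circular and a linear pump, treating the latter with numerical populations and an approximate effective Rabi frequency. A field of any polarization separates a degenerate transition into independent pairs of states \cite{morris}, and the optically pumped steady state is known for linear \cite{gao} and elliptical \cite{ttyn} polarization. Recent experiments address the inverse problem of recovering an elliptical field from its spectrum. They rely on closed formulas for $1/2\to1/2$ \cite{elbekai}, or on diagonalizing particular transitions with angular momenta up to $5/2$ (see Refs.~\cite{schloss,wang} and the survey in Ref.~\cite{elbekai}). An $F\to F+1$ transition has $2F+1$ doublets, and optical pumping leaves the inner ones exponentially weak. To our knowledge, no fixed number of doublets has been shown to determine the field for all $F$. We prove that two suffice, which is the fewest possible for two unknowns. The results are stated first, as (A)--(D), and then derived.

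The model is that of Ref.~\cite{teo}, with general $F$ and polarization. The atoms are independent, at rest and in zero magnetic field. The ground level has integer or half-integer $F\ge1/2$. The intermediate level $F+1$ decays only to it, at rate $\gamma_2$. Let $D_q$ raise the atom from $|F,m\rangle$ to $|F+1,m+q\rangle$ with amplitude $\langle F,m;1,q|F+1,m+q\rangle$. If the pump ellipse has its major axis along $z$ and its minor axis along $y$, the pump acts through
\begin{equation}
V=\cos\varepsilon\,D_0+\sin\varepsilon\,D_s,\qquad D_s=\frac{D_1+D_{-1}}{\sqrt2},
\end{equation}
with $0\le\varepsilon\le\pi/4$. The opposite handedness differs only by a rotation. The degrees of circular and linear polarization are $\eta=\sin2\varepsilon$ and $\ell=\cos2\varepsilon$. In the rotating-wave approximation,
\begin{align}
\dot\rho&=-i[H,\rho]+\gamma_2\sum_qD_q^\dagger\rho D_q-\frac{\gamma_2}{2}\{\Pi_e,\rho\},\label{master}\\
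H&=-\delta\,\Pi_e+\frac{\Omega}{2}(V+V^\dagger).\nonumber
\end{align}
Here $\Pi_e$ projects on the intermediate level, $\delta$ is the pump detuning and $\Omega=\gamma_2\sqrt{I/2I_{\rm sat}}>0$. The independent pairs are defined by
\begin{equation}
V=\sum_{k=0}^{2F}\sqrt{\lambda_k}\,|e_k\rangle\langle g_k|,\qquad\lambda_0\ge\dots\ge\lambda_{2F},
\end{equation}
and have Rabi frequencies $\Omega_k=\Omega\sqrt{\lambda_k}$. A probe with detuning $\delta'$ adds the coupling $(\Omega_p/2)(R+R^\dagger)$, where $R$ maps the intermediate level to a degenerate Rydberg level with decay rate $\gamma_3$. We work in steady state, to all orders in the pump and to lowest order in the probe.

(A) First, we give the line shape. The Rydberg excitation rate is $(\pi/2)\Omega_p^2n_eS$, where
\begin{align}
S(\delta')&=\sum_kw_kh_kL_k(\delta'),\label{shape}\\
L_k&=\frac1\pi\,{\rm Re}\,\frac{\mu_{23}}{\mu_{23}\mu_{13}+\Omega_k^2/4}.\nonumber
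\end{align}
Here $\mu_{23}=(\gamma_2+\gamma_3)/2-i\delta'$, $\mu_{13}=\gamma_3/2-i(\delta+\delta')$ and $h_k=\langle e_k|R^\dagger R|e_k\rangle$. The intermediate population $n_e$ is given by $1/n_e=2+(\gamma_2^2+4\delta^2)\sum_kw_k/\Omega_k^2$. The $\lambda_k$ are the eigenvalues of the recurrence
\begin{align}
C_m^2\Big[f_m+\frac\eta2(f_{m-1}+f_{m+1})\Big]&=\lambda f_m,\label{rec}\\
C_m^2=\frac{(F+1)^2-m^2}{(F+1)(2F+1)},&\nonumber
\end{align}
for $|m|\le F$, with $f_{\pm(F+1)}=0$. For $\eta>0$ they are distinct, so the doublets never cross. Normalize each solution $f^{(k)}$ by $f^{(k)}_F=1$, and put $B_m=\binom{2F+2}{F+1+m}$. The weights, which sum to one, are
\begin{equation}
w_k\propto\lambda_kx_k^2,\qquad x_k=\sum_mB_m(\tan\varepsilon)^{F-m}f^{(k)}_m.\label{weights}
\end{equation}
The case $\eta=0$ is obtained as a limit. The weights are the relative populations in the steady state of Ref.~\cite{ttyn}, where they were shown to be independent of $\Omega$ and $\delta$. The form of Eqs.~(\ref{rec}) and (\ref{weights}) is what allows the next two results.

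(B) Our main result is that, \emph{for every $F\ge1/2$, the ratio $\Omega_0/\Omega_1$ is strictly increasing in $\eta$ on $[0,1]$.} Its square starts at $(F+1)^2/[F(F+2)]$ for integer $F$ and at $1$ for half-integer $F$, and ends at $(F+1)/F$. The ratio therefore determines $\eta$, and then $\Omega=\Omega_0/\sqrt{\lambda_0(\eta)}$. Since this statement involves only $V$, it also holds for every radio-frequency transition $J\leftrightarrow J+1$ with $J\ge1/2$.

The choice of doublets matters. For $^{85}$Rb ($F=3$), set $t=28\lambda$. The odd and even solutions of Eq.~(\ref{rec}) have the characteristic polynomials
\begin{align*}
\chi_-&=(t-15)(t-12)(t-7)-\eta^2(66t-630),\\
\chi_+&=(t-16)\chi_--120\eta^2[(t-12)(t-7)-21\eta^2].
\end{align*}
The roots run from $(16,15,15,12,12,7,7)$ at $\eta=0$ to $(28,21,15,10,6,3,1)$ at $\eta=1$. To order $\eta^2$, $t_2=15-105\eta^2$ and $t_3=12-54\eta^2/5$. Thus $t_2/t_3$ first falls below $5/4$ and later rises to $3/2$, so the third and fourth doublets do not determine the field.

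(C) The two outermost doublets also carry the largest weights. \emph{For every $F$ and $0<\eta<1$,}
\begin{equation}
w_0>w_1>\dots>w_{2F}>0,\quad\frac{w_k}{w_0}<2\Big(\frac{1-\eta}{1+\eta}\Big)^k.\label{order}
\end{equation}
Summing over $k\ge1$ gives $w_0>\eta$. The $w_k$ are the areas of the doublets in the isotropic spectrum $\bar S=\sum_kw_kL_k$. This spectrum is recorded directly by a probe polarized linearly along $(1,1,1)$. For an alkali cascade $S_{1/2}-P_{3/2}-nD_J$, it is also proportional to $4S_{J=5/2}+9S_{J=3/2}$ for any linear probe. Here each line is referred to its own center, and the two radial matrix elements are taken equal, as in Ref.~\cite{teo}.

(D) When the doublets are not resolved, two sum rules take the place of (B). Let $N=2F+1$, let $z_1,\dots,z_N$ be the zeros of the Legendre polynomial $P_N$, and define
\begin{equation}
Q=\frac1N\sum_{i=1}^N\frac{1}{1-\ell z_i}=\frac{P_N'(1/\ell)}{N\ell\,P_N(1/\ell)}.\label{Q}
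\end{equation}
For $\gamma_3=0$, and at any intensity and detuning, $\bar S$ has unit area, mean $\delta'=-\delta$ and variance
\begin{equation}
\int(\delta+\delta')^2\,\bar S\,d\delta'=\frac{\Omega^2}{4}\,\frac{2F+1+2F\eta^2Q}{4F+1}.\label{variance}
\end{equation}
A nonzero $\gamma_3$ only convolves this profile with a Lorentzian of full width $\gamma_3$. In the alkali cascade, with the probe polarized along $n=z$ or $y$, the areas of the $D_{5/2}$ and $D_{3/2}$ lines have the ratio
\begin{equation}
{\cal R}_n=\frac{3(4+3p_n)}{3-4p_n},\quad p_{z,y}=\frac{2F+1-(1\mp\ell)Q/2}{4F+1}.\label{ratio}
\end{equation}
\emph{The ratio ${\cal R}_z$ is strictly decreasing in $\eta$, and ${\cal R}_y$ is strictly increasing.} Either one determines $\eta$, and Eq.~(\ref{variance}) then determines $\Omega$.

For $^{85}$Rb and a linear pump, the rms Rabi frequency is exactly $\sqrt{7/13}\,\Omega\approx0.734\,\Omega$, close to the effective value $0.74\,\Omega$ of Ref.~\cite{teo}. As $\eta$ goes from 0 to 1, ${\cal R}_y$ rises from $61/9$ to $33/2$, and ${\cal R}_z$ falls from $219/11$ to $33/2$. The circular value agrees with Ref.~\cite{teo}. For a linear pump that paper quotes a ratio near 21 which varies slightly with intensity and detuning. The exact solution of the model gives the constant $219/11\approx19.9$.

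We now derive (A), taking $0<\eta<1$ unless stated otherwise. Represent $|F,m\rangle$ by the polynomial $u^{F+m}v^{F-m}/\sqrt{(F+m)!(F-m)!}$, and similarly for $F+1$. With ${\cal N}=(F+1)(2F+1)$,
\[
D_0=\frac{uv}{\sqrt{\cal N}},\qquad D_s=\frac{u^2+v^2}{2\sqrt{\cal N}},\qquad D_0^\dagger=\frac{\partial_u\partial_v}{\sqrt{\cal N}}.
\]
Multiplication by a nonzero polynomial is injective, so all $\lambda_k$ are positive. Define $\kappa$ by $\tanh(\kappa/2)=\tan\varepsilon$, so that $\cosh\kappa=1/\ell$ and $\tanh\kappa=\eta$. Let $E=\exp(\kappa F_x/2)$ act on both levels. Because $D_q$ is a spherical vector,
\[
e^{aF_x}D_0e^{-aF_x}=D_0\cosh a+D_s\sinh a.
\]
Hence $V=\sqrt\ell\,ED_0E^{-1}$, and
\begin{equation}
T\equiv EV^\dagger VE^{-1}=D_0^\dagger(D_0+\eta D_s).
\end{equation}
Applying $T$ to $f=\sum_mf_mu^{F+m}v^{F-m}$ gives Eq.~(\ref{rec}).

We use the following classical result \cite{gk}. Suppose that a real matrix is tridiagonal with positive off-diagonal entries, or that all its minors are positive. Then its eigenvalues are real and simple, and the eigenvector of the $(k+1)$th largest has exactly $k$ sign changes. Thus the $\lambda_k$ are distinct and $f^{(k)}$ has $k$ sign changes. Equation~(\ref{rec}) is symmetric under $m\to-m$, so $f^{(k)}$ has parity $(-1)^k$.

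Next we rederive the steady state of Ref.~\cite{ttyn} in this notation. Let $B$ be diagonal on the ground level, with entries $B_m$, and put $X=EBE$. The product $(F+m)!\,(F-m)!\,B_mC_m^2$ does not depend on $m$, so $BT$ is Hermitian. Then $XV^\dagger V=E(BT)E$ is Hermitian, which means that $X$ commutes with $V^\dagger V$. It follows that $X|g_k\rangle=\xi_k|g_k\rangle$, or equivalently
\begin{equation}
E^2Bf^{(k)}=\xi_kf^{(k)}.\label{xi}
\end{equation}
The operator $E^2$ replaces $u$ by $u\cosh(\kappa/2)+v\sinh(\kappa/2)$, and likewise with $u$ and $v$ exchanged. Evaluating Eq.~(\ref{xi}) at $(u,v)=(1,0)$ gives $\xi_k=x_k\cosh^{2F}(\kappa/2)$. With $W=VX=\sqrt\ell\,ED_0BE$, the weights (\ref{weights}) are therefore the normalized eigenvalues of $W^\dagger W$.

Regard an angular momentum $j$ as the symmetric subspace of $2j$ spins $1/2$. The emission map $\rho\mapsto\sum_qD_q^\dagger\rho D_q$ is then the trace over two spins. Take $2N=4F+2$ spins with total spin ${\bf K}$, in the fully symmetric state
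\begin{equation}
|\Psi\rangle=e^{\kappa K_x/2}|N,0\rangle,
\end{equation}
which is familiar from spin squeezing \cite{intelligent}. Divide the spins into groups of $2F+2$ and $2F$. Then
\[
|N,0\rangle\propto\sum_mC_mB_m\,|F+1,m\rangle|F,-m\rangle.
\]
The coefficient matrix of $\Psi$ is thus proportional to $W{\cal P}$, where ${\cal P}$ sends $m$ to $-m$. The matrices $E$, $B$ and $D_0$ are real and commute with ${\cal P}$. The two groups therefore have reduced states proportional to $WW^\dagger$ and $W^\dagger W$. By permutation symmetry, tracing two spins out of the first reduced state gives the second:
\begin{equation}
\sum_{q,k}w_kD_q^\dagger|e_k\rangle\langle e_k|D_q=\sum_kw_k|g_k\rangle\langle g_k|.
\end{equation}
Spontaneous emission returns to each pair exactly what it removes. Equation~(\ref{master}) is consequently solved by a direct sum of two-level steady states,
\begin{align}
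\rho_{e_ke_k}&=n_ew_k,\qquad\rho_{e_kg_k}=\frac{2\delta-i\gamma_2}{\Omega_k}\,n_ew_k,\label{steady}\\
\rho_{g_kg_k}&=\Big(1+\frac{\gamma_2^2+4\delta^2}{\Omega_k^2}\Big)n_ew_k,\nonumber
\end{align}
and normalization fixes $n_e$.

This steady state is unique. Otherwise there would be two steady states with orthogonal supports, each support being invariant under the $D_q^\dagger$ and under $H-i\gamma_2\Pi_e/2$ \cite{baum}. Each would contain a nonzero space of ground states invariant under all $D_q^\dagger V$. For $0\le\eta<1$, conjugation by $E$ maps the span of these operators to that of the $D_q^\dagger D_0$. These raise and lower $m$ with nonzero amplitudes, so the invariant space is the whole ground level. For $\eta=1$, repeated raising along the beam axis shows that it contains the stretched state. In neither case can two supports be orthogonal. Uniqueness makes the steady state continuous in $\eta$, so the cases $\eta=0,1$ follow as limits.

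For a Rydberg sublevel $r$, put $R_{rk}=\langle r|R|e_k\rangle$. To first order in the probe,
\begin{align*}
2\mu_{23}\rho_{re_k}&=i\Omega_k\rho_{rg_k}-i\Omega_pR_{rk}\rho_{e_ke_k},\\
2\mu_{13}\rho_{rg_k}&=i\Omega_k\rho_{re_k}-i\Omega_pR_{rk}\rho_{e_kg_k}.
\end{align*}
Using Eq.~(\ref{steady}) and $\mu_{13}+\gamma_2/2+i\delta=\mu_{23}$, we find
\[
\rho_{re_k}=-\frac{i\Omega_p}{2}\,\frac{R_{rk}\,n_ew_k\,\mu_{23}}{\mu_{23}\mu_{13}+\Omega_k^2/4}.
\]
The excitation rate is $-\Omega_p\,{\rm Im}\sum_{r,k}R_{rk}^*\rho_{re_k}$, which proves (A).

To prove (B), we convert the recurrence into a differential equation, a familiar device for spin Hamiltonians \cite{ulyanov}. Let $\psi_k(\theta)=\sum_mf^{(k)}_me^{im\theta}$, multiplied by a constant to make it real. Put $Y=1+\eta\cos\theta$, $G_k=Y\psi_k$ and $\Lambda_k={\cal N}\lambda_k$. The factor $(F+1)^2-m^2$ vanishes at $m=\pm(F+1)$, so Eq.~(\ref{rec}) becomes
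\begin{equation}
G_k''+(F+1)^2G_k=\Lambda_kG_k/Y.\label{hill}
\end{equation}
Dividing Eq.~(\ref{rec}) by $C_m^2$ makes it a symmetric generalized eigenvalue problem. First-order perturbation theory and Parseval's identity then give
\begin{equation}
\frac{d\ln\lambda_k}{d\eta}=\frac{c_k}{1+\eta c_k},\qquad c_k=\frac{\int_0^\pi\psi_k^2\cos\theta\,d\theta}{\int_0^\pi\psi_k^2\,d\theta}.\label{hf}
\end{equation}
It suffices to show that $c_1<c_0$ for $0<\eta<1$.

We first determine the shapes of $\psi_0$ and $\psi_1$. They belong to the largest eigenvalues of the map $\psi\mapsto[\partial_\theta^2+(F+1)^2](Y\psi)$ in the even and odd sectors. Use the basis $b_j=\cos^j(\theta/2)$, $j\ge0$, in the even sector, and $b_j=\sin(\theta/2)\cos^{j-1}(\theta/2)$, $j\ge1$, in the odd sector, with $j=2F,2F-2,\dots$. Then
\[
Yb_j=(1-\eta)b_j+2\eta b_{j+2},\qquad b_j''=-\frac{j^2}{4}b_j+a_jb_{j-2},
\]
where $a_j=j(j-1)/4$ in the even sector and $(j-1)(j-2)/4$ in the odd sector. The term $b_{2F+2}$ cancels, and the map has a nonnegative matrix in each basis. By the Perron-Frobenius theorem, $\psi_0$ and $\psi_1$ can be chosen with nonnegative coefficients. Both are then positive on $(0,\pi)$, and $\psi_0$ and $G_0$ are nonincreasing there.

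Let $\phi=\psi_1/\psi_0$ and $d=\Lambda_0-\Lambda_1>0$. On $(0,\pi)$, Eq.~(\ref{hill}) gives
\begin{equation}
(G_0^2\phi')'=-d\,G_0^2\phi/Y<0.\label{wronski}
\end{equation}
For half-integer $F$, a standard Wronskian argument \cite{ashbaugh} finishes the proof. In this case $G_0(\pi)=0$, so $G_0^2\phi'=G_0G_1'-G_1G_0'$ is nonnegative at $\pi$. By Eq.~(\ref{wronski}) it is positive on $(0,\pi)$, and $\phi$ is strictly increasing. The density $\psi_1^2=\phi^2\psi_0^2$ is therefore shifted toward larger $\theta$ relative to $\psi_0^2$, and $c_1<c_0$.

For integer $F$ the function $\phi$ is not monotonic, and a different argument is needed. Now $G_0'$ vanishes at $0$ and $\pi$. Since $G_0$ is a nonzero solution of Eq.~(\ref{hill}), it is positive at both points. Thus $\phi(0)=\phi(\pi)=0$. By Eq.~(\ref{wronski}), $\phi'$ changes sign once, at the maximum $\phi_*$ of $\phi$, and has no other zero in $[0,\pi]$. For $0<s<\phi_*$, let $\alpha(s)<\beta(s)$ be the two solutions of $\phi=s$. We claim that
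\begin{equation}
\alpha(s)+\beta(s)>\pi.\label{skew}
\end{equation}
To see this, write Eq.~(\ref{wronski}) as
\[
\phi''=-2\,\frac{G_0'}{G_0}\,\phi'-\frac{d}{Y}\,\phi.
\]
The first term is nonnegative at $\alpha$ and nonpositive at $\beta$. Also $Y(\alpha)>Y(\beta)>0$. Hence
\[
\frac{\partial}{\partial s}\,\frac{\phi'(\alpha)^2-\phi'(\beta)^2}{2}=\phi''(\alpha)-\phi''(\beta)>0.
\]
The difference of squares tends to zero as $s\to\phi_*$, so it is negative for $s<\phi_*$. Therefore
\[
\alpha'(s)+\beta'(s)=\frac1{|\phi'(\alpha)|}-\frac1{|\phi'(\beta)|}>0.
\]
Since $\alpha+\beta\to\pi$ as $s\to0$, Eq.~(\ref{skew}) follows.

Let $M(a,b)$ be the mean of $\cos\theta$ over $(a,b)$ with weight $\psi_0^2$, so that $c_0=M(0,\pi)$. For $0\le a<\pi/2$, fold the interval $(a,\pi-a)$ about $\pi/2$. Then $M(a,\pi-a)$ is the mean over $(a,\pi/2)$, with weight $\psi_0(\theta)^2+\psi_0(\pi-\theta)^2$, of
\[
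\cos\theta\;\frac{\psi_0(\theta)^2-\psi_0(\pi-\theta)^2}{\psi_0(\theta)^2+\psi_0(\pi-\theta)^2}.
\]
Both factors are nonnegative and nonincreasing, because $\psi_0$ is nonincreasing. Hence $0\le M(a,\pi-a)\le c_0$. If $\alpha<\pi/2$, Eq.~(\ref{skew}) gives $M(\alpha,\beta)<M(\alpha,\pi-\alpha)\le c_0$. If $\alpha\ge\pi/2$, then $M(\alpha,\beta)<0\le c_0$. Writing $\phi^2=\int_0^\phi2s\,ds$, we conclude that
\begin{multline}
\int_0^\pi(\cos\theta-c_0)\psi_1^2\,d\theta\\
=\int_0^{\phi_*}2s\,ds\int_{\alpha(s)}^{\beta(s)}(\cos\theta-c_0)\psi_0^2\,d\theta<0.
\end{multline}
Thus $c_1<c_0$ for integer $F$ as well. By Eq.~(\ref{hf}) and continuity, $\lambda_0/\lambda_1$ is strictly increasing on $[0,1]$. Its end values follow from the $\pi$ and $\sigma^+$ Clebsch-Gordan coefficients. This proves (B).

For (C) we compare two commuting operators, as is done in the theory of prolate functions \cite{slepian}. The minors of order $j$ of $E^2=e^{\kappa F_x}$ are the matrix elements of $e^{\kappa F_x}$ for $j$ fermions on the sites $m$. Nearest-neighbor hopping does not reorder the fermions, so the generator has nonnegative elements, and it connects all configurations. All minors of $E^2$ are therefore positive. The same holds for $E^2B$, also after a positive rescaling of the basis. Since $f^{(k)}$ has $k$ sign changes, Eq.~(\ref{xi}) and the result quoted from Ref.~\cite{gk} give $\xi_0>\dots>\xi_{2F}>0$. The ordering of $w_k\propto\lambda_k\xi_k^2$ follows.

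To obtain the bound, let $I_j=\pi^{-1}\int_{-\pi/2}^{\pi/2}\cos^j\vartheta\,d\vartheta$. The $B_m$ are the Fourier coefficients of $(2\cos\vartheta)^{2F+2}$, so $B_m\le2^{2F+2}I_{2F+2}$. The eigenvalues of $E^2$ are $e^{\kappa(F-k)}$, and the min-max principle gives
\[
\xi_k\le2^{2F+2}I_{2F+2}\,e^{\kappa(F-k)}.
\]
The expectation value of $X$ in the state with $F_x=F$ gives
\[
\xi_0\ge\frac{e^{\kappa F}}{2^{2F}}\binom{4F+2}{2F+1}=2^{2F+2}I_{4F+2}\,e^{\kappa F}.
\]
The $I_j$ decrease and satisfy $I_jI_{j-1}=2/(\pi j)$. Hence $I_{2F+2}^2/I_{4F+2}^2<(4F+3)/(2F+2)<2$. With $\lambda_k\le\lambda_0$ and $e^{-2\kappa}=(1-\eta)/(1+\eta)$, this proves Eq.~(\ref{order}).

We next evaluate the probe factors. For linear polarization along ${\bf n}$, the Wigner-Eckart theorem makes $R^\dagger R$ a constant plus a multiple of $({\bf n}\cdot{\bf F})^2$. Each $|e_k\rangle$ has definite parity under ${\cal P}$, so $\{F_x,F_y\}$ and $\{F_x,F_z\}$ have zero mean in it. It is also real, so $\{F_y,F_z\}$ has zero mean. For ${\bf n}\propto(1,1,1)$, the factor $h_k$ is then independent of $k$.

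In an alkali atom, three of the $2F+2$ spins of the intermediate level make up the electronic angular momentum $3/2$. If $\nu$ is its projection on ${\bf n}$, then $\langle\nu^2\rangle=9/4-3p$, where $p$ is the probability that two given spins are antiparallel along ${\bf n}$. The strengths to $D_{5/2}$ and $D_{3/2}$ are proportional to $25/4-\nu^2$ and $\nu^2$, and their isotropic averages are in the ratio $9:1$. Up to a common constant,
\begin{equation}
h^{(5/2)}=3(4+3p),\qquad h^{(3/2)}=3-4p.\label{h}
\end{equation}
The combination $4h^{(5/2)}+9h^{(3/2)}$ does not depend on the state. This completes (C).

Finally we prove (D). Put $\gamma_3=0$ and $\Delta=\delta+\delta'$. Then $\pi L_k$ is the real part of
\[
\frac1{\mu_{13}+\Omega_k^2/(4\mu_{23})}=\frac i\Delta+\frac{i\Omega_k^2}{4\Delta^3}+O(\Delta^{-4}).
\]
The denominator has positive real part for ${\rm Im}\,\Delta\ge0$, so this function is analytic there. Multiply it by $1$, $\Delta$ or $\Delta^2$, integrate around a large semicircle and take real parts. One finds that $L_k$ has area $1$, mean $\Delta=0$ and variance $\Omega_k^2/4$. Restoring $\gamma_3$ shifts $\Delta$ by $i\gamma_3/2$, which is the stated convolution.

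The remaining averages are taken in the normalized state $\Psi$. The squared norm of $\Psi$ is $\langle N,0|e^{\kappa K_x}|N,0\rangle=P_N(\cosh\kappa)$. Legendre polynomials enter the normalization in Ref.~\cite{ttyn} as well. Differentiating in $\kappa$ gives $\langle K_x\rangle=N\eta Q$. From $K_z|N,0\rangle=0$ we have $K_z\Psi=i\tan\varepsilon\,K_y\Psi$. Combined with $[K_y,K_z]=iK_x$, this yields
\[
\langle K_{z,y}^2\rangle=\tfrac12(\tan\varepsilon)^{\pm1}\langle K_x\rangle=\tfrac12N(1\mp\ell)Q.
\]
Of the $N(2N-1)$ pairs of spins, $N^2-K_n^2$ are antiparallel along $n$. This gives $p_z$ and $p_y$, and Eq.~(\ref{h}) gives Eq.~(\ref{ratio}). Since $|z_i|<1$, each term $(1-\ell)/(1-\ell z_i)$ decreases strictly with $\ell$, and each term $(1+\ell)/(1-\ell z_i)$ increases strictly. The ratio ${\cal R}_n$ increases with $p_n$, which is at most $2/3$, so the monotonicity claims follow.

The mean $\sum_kw_k\lambda_k$ is the expectation value of $VV^\dagger$. It equals the probability of finding two given spins in the state $\cos\varepsilon\,|1,0\rangle+\sin\varepsilon\,(|1,1\rangle+|1,-1\rangle)/\sqrt2$. The two components of this state have zero projection along $z$ and $y$, respectively. The operator exchanging them is the $x$ component of the spin of the pair, whose mean is $\langle K_x\rangle/N=\eta Q$. Therefore
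\begin{align*}
\sum_kw_k\lambda_k&=\frac{1+\ell}{2}p_z+\frac{1-\ell}{2}p_y+\frac{\eta^2Q}{2}\\
&=\frac{2F+1+2F\eta^2Q}{4F+1},
\end{align*}
which proves Eq.~(\ref{variance}).

To summarize, the Autler-Townes spectrum of a closed $F\to F+1$ transition determines the intensity and the magnitude of the ellipticity of the pump for every $F\ge1/2$. One can use either the two outermost Rabi frequencies or, in an alkali cascade with known ellipse axes, a line ratio and a variance. The results are exact within the model, which omits magnetic fields, other hyperfine levels and incomplete optical pumping. The first method requires high resolution. For a resonant pump in $^{85}$Rb, the two outermost peaks are separated by about $0.012\,\Omega$ at $\eta=0$ and $0.067\,\Omega$ as $\eta\to1$, where the second one fades. This method is best suited to narrow transitions, including those between Rydberg levels. The sum rules need no resolution of the individual doublets, and they could be tested in the geometry of Ref.~\cite{teo} by varying the pump ellipticity.

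\end{document}
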